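# Kiefer's laws without mixing: exact Bahadur–Kiefer asymptotics for stationary sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact almost sure size of the uniform Bahadur–Kiefer remainder for stationary ergodic sequences with regular predictive densities. No mixing, moment or rate condition is imposed. Kiefer's ratio law holds whenever the Kolmogorov distance is polynomially smaller than $n^{-1/3}$, and this exponent is sharp. We also extend Kiefer's pointwise law and, at polynomial bandwidths, Stute's oscillation law to dependent data, answering two questions of Wu. For long-memory linear processes we obtain exact unweighted laws on all of $(0,1)$, for every value of the memory parameter. Finally, we prove the law of the iterated logarithm conjectured by Csörgő and Kulik, with a corrected constant.

## 1. The problem and previous work

Let $(X_i)$ be stationary, with continuous distribution function $F$, quantile function $Q$ and, where it exists, density $f$. Let $E_n$ be the empirical distribution function of $U_i=F(X_i)$, $1\le i\le n$. Put $V_n(y)=\inf\{u\in[0,1]:E_n(u)\ge y\}$, so that $Q_n=Q\circ V_n$ is the sample quantile function. The empirical error and the uniform and general Bahadur–Kiefer remainders [2] are
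$$\Delta_n(y)=E_n(y)-y,\qquad R_n(y)=\Delta_n(y)+V_n(y)-y,$$
$$R_n^*(y)=\Delta_n(y)+f(Q(y))\,(Q_n(y)-Q(y)).$$
Write $\|\cdot\|_J$ for the supremum norm on $J$, omitting $J$ for the whole domain. For $I=(u,v]$ and a function $A$, write $A(I)=A(v)-A(u)$. Set
$$\psi_n(\ell)=\sqrt{2\ell\log(1/\ell)/n}.$$

For independent data there are three exact almost sure laws.

* Kiefer's pointwise law [11]: $\limsup\pm(n/\log\log n)^{3/4}R_n(y)=2^{5/4}3^{-3/4}(y(1-y))^{1/4}$.
* The ratio law of Kiefer [12] and Deheuvels and Mason [8]: $\|R_n\|\sim(\|\Delta_n\|\log n/n)^{1/2}$.
* Stute's law [20]: $\sup_{|I|\le\ell_n}|\Delta_n(I)|\sim\psi_n(\ell_n)$ for intermediate bandwidths $\ell_n$.

For weakly dependent data, the known counterparts are upper bounds under quantitative dependence conditions. See Babu and Singh [1], Wu [22, 23] and Kulik [13]. Wu asked whether Kiefer's pointwise law [22, Remark 3] and Stute's law [23, Section 4] extend to dependent sequences.

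For long-memory linear processes with coefficients of order $k^{-\beta}$, $1/2<\beta<1$, Wu [22] improved on Ho and Hsing [10]. Writing $\bar X_n$ for the sample mean, he proved that on compact subintervals of $(0,1)$
$$R_n^*-\tfrac12\bar X_n^2\,f'\circ Q=O\big(n^{\max(-\beta/2-1/4,\;3/2-3\beta)+o(1)}\big)\quad\text{a.s.}$$
He also observed that the quadratic term dominates when $\beta<5/6$.

Csörgő and Kulik [4], following [6], treated the whole interval. They obtained the exact order only for $\beta<3/4$, using either weights or tail conditions that exclude the normal law. They also conjectured a law of the iterated logarithm (LIL) for the multilinear forms in the Ho–Hsing expansion. Such laws are known for Gaussian input [16, 17].

To my knowledge, none of the three exact laws has been established for a general class of dependent sequences.

## 2. Results

Let $X_i=X_0\circ T^i$, where $T$ is invertible, measure preserving and ergodic. Suppose $(X_i)$ is adapted to a filtration $\mathcal F_i=T^{-i}\mathcal F_0$. Let $J\subset J'\subset[0,1]$ be nondegenerate compact intervals, with $J'$ a neighbourhood of $J$ in $[0,1]$. We use two hypotheses.

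**(H1)** The law of $U_1$ given $\mathcal F_0$ has on $J'$ a density bounded by an integrable random variable.

**(H2)** For every $k$ there is an $m\ge1$ such that the law of $U_m$ given $\mathcal F_0$ has on $J'$ a density $g$ with $\mathbb E\|g\|_{C^k(J')}<\infty$.

It suffices to verify these for $X_i$ in place of $U_i$, on a compact interval where $f>0$, because $F$ is then a smooth diffeomorphism there. On such intervals they hold in the following cases.

* Every ergodic stationary Gaussian sequence with positive one-step prediction variance.
* Every stationary ergodic model $X_i=\mu_i+\sigma_i\varepsilon_i$ with predictable $\mu_i$ and $\sigma_i\ge c>0$, where $\varepsilon_i$ is independent of the past and its density has bounded derivatives of all orders.
* Every convergent linear process $\sum_{k\ge0}c_k\varepsilon_{i-k}$ with infinitely many nonzero $c_k$ and i.i.d. innovations whose density has bounded variation. Indeed, a sum of $k+2$ nonzero terms has characteristic function $O(|t|^{-k-2})$. We assume $c_0\ne0$, after shifting the innovations.

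Put $h_n=\|\Delta_n\|_J$. Let $\dot\Delta_n(y)$ be the difference quotient of $\Delta_n$ across $J\cap[y-\sqrt{h_n},\,y+\sqrt{h_n}]$.

**Theorem 1 (universal law).** *Assume (H1) and (H2). Almost surely, for every $\delta>0$,*
$$\|R_n\|_J=(1+o(1))\,\psi_n(h_n)+O(h_n^{2-\delta}).\tag{1}$$
*More precisely, for every continuous function $b$ on $J$,*
$$\|R_n+b\Delta_n^2\|_J=\sup_{J}\Big\{|\Delta_n\dot\Delta_n+b\Delta_n^2|+\sqrt{\tfrac2n|\Delta_n|\log\tfrac1{h_n}}\Big\}+o\big(h_n^2+\psi_n(h_n)\big).\tag{2}$$
*If $Q\in C^2(J')$ and $Q'>0$, then $R_n^*=R_n+\frac{Q''}{2Q'}\Delta_n^2+o(h_n^2)$ uniformly on $J$, so these formulas also cover $R_n^*$.*

Hypothesis (H1) cannot be dropped. Repeating each term of an i.i.d. sequence twice, with a random phase, preserves (H2) but multiplies the constant in (1) by $\sqrt2$.

**Corollary 2.** *Assume also that $\int_J\operatorname{Var}E_n(y)\,dy=O(n^{-\alpha})$, where $2/3<\alpha\le1$. Then almost surely $h_n\le n^{-\alpha/2+o(1)}$ and $\|R_n\|_J\sim\psi_n(h_n)$. If $\alpha=1$, then almost surely*
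$$\|R_n\|_J\sim\sqrt{h_n\log n/n},\qquad \sup_{I\subset J,\ |I|\le\ell}|\Delta_n(I)|\sim\psi_n(\ell),$$
*the latter uniformly in $\ell\in[n^{-1+\delta},n^{-\delta}]$ for each $\delta>0$.*

For example, $\|R_n\|_J\sim\psi_n(h_n)$ holds for every Gaussian sequence above whose correlations are $O(k^{-\alpha})$ for some $\alpha>2/3$. Theorem 4 shows that $2/3$ cannot be lowered.

**Theorem 3 (pointwise law).** *Assume (H1), (H2) and $h_n=O(n^{-1/3})$ a.s. Let $y\in(0,1)$ be interior to $J$. Suppose that*
$$n\Delta_n(y)=\sum_{i=1}^nD_i+o(\sqrt{n\log\log n})\quad\text{a.s.},$$
*where $D_i=D_0\circ T^i$ are $(\mathcal F_i)$-martingale differences in $L^q$ for some $q>2$, with variance $\sigma^2>0$. Then, for either sign,*
$$\limsup_{n\to\infty}\ \pm\Big(\frac n{\log\log n}\Big)^{3/4}R_n(y)=2^{5/4}3^{-3/4}\sigma^{1/2}\quad\text{a.s.}$$

This applies to the linear processes above when $\sum|c_k|<\infty$, $\varepsilon_0\in L^q$ and $\sigma>0$. To see this, let $P_l=\mathbb E(\cdot|\mathcal F_l)-\mathbb E(\cdot|\mathcal F_{l-1})$. Then $\|P_0 1_{\{U_k\le y\}}\|_q\le C|c_k|$ uniformly in $y$. Hence Corollary 2 applies with $\alpha=1$, and summability of these projections gives the martingale approximation [7].

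For the last two theorems, let
$$X_i=\sum_{k\ge0}c_k\varepsilon_{i-k},\qquad c_k\sim k^{-\beta}L(k),\qquad \tfrac12<\beta<1,$$
where $L>0$ is slowly varying and the $\varepsilon_i$ are i.i.d. with mean $0$ and variance $1$. Put
$$s_n=(\operatorname{Var}\bar X_n)^{1/2}\asymp n^{1/2-\beta}L(n),\qquad t_n=s_n^2+\sqrt{s_n/n},$$
$$z_n=|\bar X_n|+s_n,\qquad \mathcal E_n=z_n^2+\sqrt{z_n\log n/n}.$$

**Theorem 4 (long memory, whole interval).** *Suppose $\varepsilon_0$ has a density of bounded variation and $\mathbb E|\varepsilon_0|^q<\infty$, where $q=4$ if $\beta\le3/4$ and $q=2/(1-\beta)$ otherwise. For every real $\vartheta$, almost surely,*
$$\|R_n-\vartheta\bar X_n^2f'\circ Q\|_{(0,1)}=\sup_{x\in\mathbb R}\Big\{|1-\vartheta|\,|f'(x)|\bar X_n^2+\sqrt{(2\beta-1)f(x)|\bar X_n|\tfrac{\log n}n}\Big\}+o(\mathcal E_n).\tag{3}$$
*Under the Csörgő–Révész condition $\sup F(1-F)|f'|/f^2<\infty$ of [5], the same holds for $R_n^*$ on $[t_n,1-t_n]$, with $|\frac12-\vartheta|$ in place of $|1-\vartheta|$.*

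Combining (3) with the central limit theorem and the LIL for $\bar X_n$ gives the following, where $\mathcal N$ is standard normal.

* **If $\beta<5/6$,** then $s_n^{-2}R_n\Rightarrow\mathcal N^2f'\circ Q$ in the supremum norm on $(0,1)$, and
$$\limsup\frac{\|R_n\|}{s_n^2\log\log n}=2\|f'\|\quad\text{a.s.}$$
* **If $\beta>5/6$,** then $\|R_n\|/\sqrt{s_n\log n/n}\Rightarrow\sqrt{(2\beta-1)\|f\|\,|\mathcal N|}$, and
$$\limsup\frac{\|R_n\|}{\sqrt{s_n\log n/n}\,(2\log\log n)^{1/4}}=\sqrt{(2\beta-1)\|f\|}\quad\text{a.s.}$$
* **If $\beta=5/6$,** both terms can contribute. The exact upper envelope of $\|R_n\|$ is the supremum in (3) with $\vartheta=0$ and $|\bar X_n|$ replaced by $s_n\sqrt{2\log\log n}$.

Finally, for an integer $p\ge1$ with $p(2\beta-1)<1$, put
$$Y_{n,p}=\sum_{i=1}^n\ \sum_{0\le k_1<\dots<k_p}\ \prod_{r=1}^pc_{k_r}\varepsilon_{i-k_r},\qquad d_n=n^{H}L(n)^p,\qquad H=1-p(\beta-\tfrac12).$$

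**Theorem 5.** *If $\mathbb E|\varepsilon_0|^3<\infty$, with no density assumed, then almost surely*
$$\limsup_{n\to\infty}\frac{Y_{n,p}}{d_n(2\log\log n)^{p/2}}=\kappa_p:=\frac1{p!}\sup_{\|u\|_{L^2(\mathbb R)}\le1}\int_0^1\Big(\int_{-\infty}^t(t-s)^{-\beta}u(s)\,ds\Big)^pdt .$$

This confirms the order in [4, Conjecture 1], but not the constant. The constant proposed there has square $B(1-\beta,2\beta-1)/((1-\beta)(3-2\beta))>2$. With the conjecture's normalisation $(\operatorname{Var}Y_{n,p})^{1/2}(\log\log n)^{p/2}$, Cauchy–Schwarz bounds the true constant by $2^{p/2}/\sqrt{p!}\le\sqrt2$.

**Method.** As in Wu [22], we split $\Delta_n$ into a martingale part and a smooth part. As in [8], the lower bound comes from a large oscillation near a prescribed point. Two further steps remove the need for mixing. A Poisson time change makes the martingale increments over disjoint intervals essentially independent. An interpolation inequality then controls the derivatives of the smooth part by $h_n$ itself.

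**Conventions.** Pathwise estimates hold almost surely for all large $n$, and $c,C$ denote positive constants. We write $a_n\preceq b_n$, or $a_n=O^*(b_n)$, if $a_n=O(n^\delta b_n)$ for every $\delta>0$, uniformly in any parameters.

The dyadic maximal inequality [22, Lemma 4] and Borel–Cantelli give the following fact. For a centred stationary Hilbert-space-valued sequence and $\gamma\ge1/2$,
$$\mathbb E\Big\|\sum_{i=1}^n\Phi_i\Big\|^2\preceq n^{2\gamma}\quad\Longrightarrow\quad\Big\|\sum_{i=1}^n\Phi_i\Big\|\preceq n^\gamma\ \text{ a.s.}\tag{4}$$

## 3. Exact oscillations of the martingale part

Fix $m\ge1$. Using regular conditional laws, put $p_{i,j}(I)=\mathbb P(U_i\in I\mid\mathcal F_{i-j})$ and
$$\Lambda_n(u)=\frac1n\sum_{i=1}^np_{i,m}([0,u]),\qquad M_n=E_n-\Lambda_n,\qquad A_n(u)=\Lambda_n(u)-u .$$
Then $\Delta_n=M_n+A_n$ and
$$nM_n(I)=\sum_{j=0}^{m-1}S_n^j(I),\qquad S_n^j(I)=\sum_{i=1}^n\big(p_{i,j}(I)-p_{i,j+1}(I)\big).$$
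Each $S^j(I)$ is a martingale with increments bounded by $1$. For such a martingale, with predictable variation $\langle S\rangle$, Freedman's inequality [9] states that
$$\mathbb P\big(\exists n:\ |S_n|\ge t,\ \langle S\rangle_n\le V\big)\le2\exp\Big(-\frac{t^2}{2V+2t/3}\Big).\tag{5}$$
Take dyadic values of $V$ and apply Borel–Cantelli. For any deterministic family of $n^{O(1)}$ such martingales, which may depend on $n$, we obtain simultaneously
$$|S_n|\le C\big(\sqrt{\langle S\rangle_n\log n}+\log n\big).\tag{6}$$

**Lemma 6.** *Suppose that, for some $K$, eventually $\Lambda_n(I)\le1/n$ for all $I\subset J'$ with $|I|\le n^{-K}$. Then, simultaneously for all intervals $I\subset J'$,*
$$|M_n(I)|\le C\Big(\sqrt{\Lambda_n(I)\tfrac{\log n}{n}}+\tfrac{\log n}{n}\Big),\qquad \|M_n\|_{J'}\le C\sqrt{\tfrac{\log n}{n}}.$$

*Proof.* Splitting the indices $i$ modulo $m$ writes $nM_n(I)$ as a sum of $m$ martingales, each with variation at most $n\Lambda_n(I)$. Apply (6) to all intervals with endpoints on a regular grid of $J'$ with $\lceil n^K\rceil$ cells, and to $[0,\min J']$. If $I^-\subset I\subset I^+$ are the nearest grid intervals, then $M_n(I^-)-2/n\le M_n(I)\le M_n(I^+)+2/n$. ∎

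**Proposition 7.** *Assume (H1), and that $A_n\in C^1(J')$ with $\|A_n'\|_{J'}\to0$ a.s. Let $\delta,\eta\in(0,1/2)$. Almost surely, for all large $n$ and all $\ell\in[n^{-1+\delta},n^{-\delta}]$:*

*(a) $|M_n(I)|\le(1+\eta)\psi_n(\ell)$ for every $I\subset J'$ with $|I|\le\ell$.*

*(b) Every subinterval of $J'$ of length at least $\ell^\eta$ contains intervals $I_+,I_-$ of length $\ell$ with $\pm M_n(I_\pm)\ge(1-\eta)\psi_n(\ell)$.*

*Proof.* **Step 1: variations.** By (H1), for $j\ge1$ we have $p_{i,j}(I)\le B_{i,j}|I|$, with $(B_{i,j})_i$ stationary and integrable. So for $|I|\le\ell\le\ell_0$,
$$p_{i,j}(I)^2\le\ell\, B_{i,j}\min(1,\ell_0B_{i,j}).$$
Apply the ergodic theorem to $B_{i,j}\min(1,\ell_0B_{i,j})$ and to its conditional expectation given $\mathcal F_{i-j-1}$, and let $\ell_0\downarrow0$. Uniformly in $\ell\in[n^{-1+\delta}/2,n^{-\delta}]$ and $|I|\le\ell$, this gives
$$\sum_{i=1}^np_{i,1}(I)^2+\sum_{j=1}^{m-1}\langle S^j(I)\rangle_n=o(n\ell).\tag{7}$$
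Also $\sum_{i\le n}p_{i,1}(I)=n\Lambda_n(I)+\sum_{j\ge1}S_n^j(I)$. By (6), uniformly over any deterministic family of $n^{O(1)}$ such intervals,
$$S_n^j(I)=o(\sqrt{n\ell\log n})\quad(j\ge1),\qquad \sum_{i=1}^np_{i,1}(I)=n|I|+o(n\ell).\tag{8}$$
In particular, $\langle S^0(I)\rangle_n=n|I|+o(n\ell)$.

**Step 2: discretisation.** Fix a large integer $N$ and put $\theta=1+1/N$. A *scale* is a power $\ell$ of $\theta$ in $[n^{-1+\delta}/2,n^{-\delta}]$. Its *grid intervals* are the subintervals of $J'$ of length at most $\ell$ with endpoints in $(\ell/N)\mathbb Z$. There are $O(1/\ell)$ of them.

If $\ell\le\ell'<\theta\ell$, an interval of length at most $\ell'$ differs from a grid interval, possibly empty, by two intervals of length at most $2\ell/N$. By Lemma 6, these contribute at most $C(\delta N)^{-1/2}\psi_n(\ell)$, with $C$ independent of $N$. So it suffices to treat scales and grid intervals, with constants $1+\eta/2$ in (a) and $1-4\eta/5$ in (b).

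**Step 3: upper bound.** Let $N_k=\lceil\theta^k\rceil$. For the scales arising when $N_{k-1}<n\le N_k$, apply (5) to $S^0(I)$ with
$$V=\theta N_k\ell,\qquad t=\theta\sqrt{2V\log(1/\ell)}.$$
Since $t/V\to0$, the bound is $2\ell^{\theta^2-o(1)}$. Its sum over grid intervals and scales is $O(kN_k^{-c})$, which is summable in $k$. With (8), this gives $|M_n(I)|\le(\theta^2+o(1))\psi_n(\ell)$ and proves (a).

**Step 4: lower bound.** Fix a scale $\ell$, and let $I_r$ be the cells $(r\ell,(r+1)\ell]$ contained in $J'$. Take i.i.d. standard exponential variables $\omega_i$, independent of everything else. Reveal $\mathcal F_i$ at time $\omega_1+\dots+\omega_i$.

The processes counting the observations in the different cells have no common jumps. Between the $(i-1)$st and $i$th observation times, the $r$th process has intensity $p_{i,1}(I_r)$. Its compensator is continuous and, by ergodicity, tends to infinity.

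Meyer's theorem [15] states that counting processes with these properties, each time-changed by the inverse of its own compensator, are *independent* standard Poisson processes $\Pi_r$. Thus
$$nE_n(I_r)=\Pi_r(\tau_{n,r}),\qquad\tau_{n,r}=\sum_{i=1}^n\omega_i\,p_{i,1}(I_r).$$
Apply Bernstein's inequality to the $\omega_i$, conditionally on the original process. Together with (7), it gives, uniformly over cells and scales,
$$\sum_{i=1}^n(\omega_i-1)p_{i,1}(I_r)=o(\sqrt{n\ell\log n}).$$
Hence, by (8),
$$\tau_{n,r}\sim n\ell,\qquad nM_n(I_r)=\Pi_r(\tau_{n,r})-\tau_{n,r}+o(n\psi_n(\ell)).\tag{9}$$

Put $x=(1-3\eta/4)\,n\psi_n(\ell)$. Choose $\zeta>0$ so small that $\gamma:=(1-3\eta/4)^2/(1-\zeta)<1-\eta$. For a fixed sign, consider the events
$$G_r=\{\pm(\Pi_r(t)-t)\ge x\ \text{ whenever }|t-n\ell|\le\zeta n\ell\},$$
which are independent in $r$.

At $t_0=(1-\zeta)n\ell$, Stirling's formula shows that a deviation of this sign exceeding $x+2\sqrt{n\ell}$ has probability $\ell^{\gamma+o(1)}$. By Kolmogorov's inequality, the centred process then moves by at most $2\sqrt{n\ell}$ during the next $2\zeta n\ell$ units of time, with probability at least $1/2$. So $\mathbb P(G_r)\ge\ell^{\gamma+o(1)}$.

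The probability that no $G_r$ occurs in a given run of $\lfloor\ell^{\eta-1}/2\rfloor$ consecutive cells is therefore at most
$$\exp(-\ell^{\gamma+\eta-1+o(1)})\le\exp(-n^c).$$
This is summable over runs, scales and $n$. Every interval of length $\ell^\eta$ contains such a run, with room for the extension in Step 2. Now (9) proves (b). ∎

## 4. Proofs of Theorem 1 and Corollary 2

Write $h=h_n$ and $e_n=h^2+\psi_n(h)$. By ergodicity, $h\to0$. Fix $\tau\in(0,1/100)$ and an integer $k>4/\tau$, and take $m$ from (H2). The ergodic theorem in the separable Banach space $C^k(J')$ gives $A_n'\to0$ in that space. So Lemma 6 and Proposition 7 apply.

**Step 1: interpolation.** Suppose $\|A\|_J\le a$ and $\|A^{(k)}\|_{J'}\le1$, with $a$ small. On a subinterval of $J$ of length $a^{1/k}$, the Taylor polynomial of degree $k-1$ is bounded by $2a$. Rescale the interval and use the equivalence of norms on polynomials. This gives the Landau–Kolmogorov bound
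$$|A'|+|A''|\le C_k\,a^{1-2/k}$$
at all points of $J'$ within distance $a^{1/k}$ of $J$.

Let $\bar h=\max(h,n^{-1/2})$. By Lemma 6, $\|A_n\|_J\le\bar h^{1-\tau/2}$. Hence $|A_n'|+|A_n''|\le\bar h^{1-\tau}$ within distance $\bar h^\tau$ of $J$.

**Step 2: a lower bound on $h$.** Suppose $h\le n^{-1/2}$. Proposition 7(b) gives an interval $I\subset J$ of length $n^{-\tau}$ with $M_n(I)\ge3n^{-(1+\tau)/2}$. Step 1 gives $|A_n(I)|\le n^{-(1+\tau)/2}$. Thus $h\ge n^{-(1+\tau)/2}$.

Since $h$ does not depend on $\tau$, we conclude that $h\ge n^{-1/2-o(1)}$. It follows that, on the $h^\tau$-neighbourhood $J_n$ of $J$ in $[0,1]$,
$$|A_n'|+|A_n''|\le h^{1-2\tau}.\tag{10}$$

**Step 3: inversion.** By (10), Lemma 6 and Step 2, uniformly over $I\subset J_n$ with $|I|\le h^{6\tau}$,
$$|\Delta_n(I)|\le h^{1+4\tau}+Ch^{3\tau}\sqrt{\log n/n}=o(h^{1+2\tau}).\tag{11}$$
Consequently, $\Delta_nA_n'+b\Delta_n^2$ varies by $o(h^2)$ on subintervals of $J$ of that length.

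Let $y\in J$ and $v=V_n(y)$. By (11), $E_n(y-2h)<y<E_n(y+2h)$ whenever these points lie in $[0,1]$. So $|v-y|\le2h$. By (H1) there are no ties in $J'$, so $E_n(v)=y+O(1/n)$. Therefore
$$y-v=\Delta_n(v)+O(1/n),\qquad R_n(y)=\Delta_n(y)-\Delta_n(v)+O(1/n).\tag{12}$$
Using (10) and (11), we obtain, uniformly on $J$,
$$y-v=\Delta_n(y)+o(h^{1+2\tau}),\qquad R_n(y)=\Delta_n(y)A_n'(y)+M_n(y)-M_n(v)+o(e_n).\tag{13}$$
The first relation and Taylor's formula give the assertion about $R_n^*$.

By (10) and Lemma 6, we also have
$$\|\Delta_n(\dot\Delta_n-A_n')\|_J\le h^{5/2-2\tau}+Ch^{3/4}\sqrt{\log n/n}=o(e_n).\tag{14}$$
Indeed, the last summand is $o(\psi_n(h))$ if $h\le n^{-1/4}$, and $o(h^2)$ otherwise.

**Step 4: the supremum.** If $h>n^{-1/4}$, then both $M_n(y)-M_n(v)$ and $\psi_n(h)$ are $O(\sqrt{h\log n/n})=o(h^2)$. In this case (2) follows from (13) and (14).

Now suppose $h\le n^{-1/4}$. Fix a small $\zeta>0$ and put
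$$\ell(y)=|\Delta_n(y)|+\zeta h,\qquad \chi(y)=\sqrt{2|\Delta_n(y)|\log(1/h)/n}.$$
Since $|y-v|\le\ell(y)$, Proposition 7(a) gives
$$|M_n(y)-M_n(v)|\le\chi(y)+(\sqrt\zeta+o(1))\psi_n(h).$$
Letting $\zeta\downarrow0$ proves the upper bound in (2).

For the lower bound, take any $y_0\in J$ and a subinterval of $J$ of length $h^{6\tau}$ containing it. Apply Proposition 7(b) with $\eta=7\tau$. This subinterval contains an interval $I$ of length $\ell(y_0)$ such that $M_n(I)$ has any prescribed sign and $|M_n(I)|\ge(1-7\tau)\psi_n(\ell(y_0))$.

Let $y$ be the right endpoint of $I$ if $\Delta_n(y_0)\ge0$, and the left endpoint otherwise. By (11) and (13), $v=V_n(y)$ lies within $2\zeta h$ of the other endpoint. By Proposition 7(a), we can therefore arrange, for either sign,
$$\pm(M_n(y)-M_n(v))\ge\chi(y_0)-(7\tau+C\sqrt\zeta+o(1))\psi_n(h).$$
Choose the sign of $(\Delta_nA_n'+b\Delta_n^2)(y_0)$. Then (13) and (14) give the lower bound in (2), up to an error $(7\tau+C\sqrt\zeta+o(1))e_n$.

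Neither side of (2) depends on $\tau$, $\zeta$ or $m$, so (2) follows. Formula (1) follows from (2), (10) and (14). ∎

**Proof of Corollary 2.** By (11), $|\Delta_n|\ge h/2$ on a subinterval of $J$ of length $h^{6\tau}$. Hence, by (4),
$$h^{1+3\tau}\le2\|\Delta_n\|_{L^2(J)}\preceq n^{-\alpha/2}.$$
As $\tau$ is arbitrary, $h\preceq n^{-\alpha/2}$. Since $\alpha>2/3$, the last term in (1) is negligible for small $\delta$.

If $\alpha=1$, Step 2 gives $h=n^{-1/2+o(1)}$, so $2\log(1/h)\sim\log n$. Also, (10) with $\tau$ small gives $A_n(I)=o(\psi_n(\ell))$ for $|I|\le\ell\le n^{-\delta}$. Proposition 7 then yields the oscillation law. ∎

## 5. Proof of Theorem 3

Keep $\tau$ and $m$ from Section 4, and put
$$b_n=\sqrt{\frac{2\log\log n}n},\qquad\xi_n=\frac{\Delta_n(y)}{\sigma b_n},\qquad\eta_n(t)=\frac{M_n(y)-M_n(y-t\sigma b_n)}{\sigma^{1/2}b_n^{3/2}} .$$
The martingale LIL gives $\limsup|\xi_n|=1$. By (1), $R_n(y)=o(b_n)$, so $y-V_n(y)=\sigma b_n(\xi_n+o(1))$. By (10), $|A_n'|\le n^{-0.3}$ on $J$. Thus (12) gives
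$$R_n(y)=\sigma^{1/2}b_n^{3/2}\big(\eta_n(\xi_n+o(1))+o(1)\big).\tag{15}$$

**Equicontinuity.** Let $1<\theta\le2$ and $N_k=\lceil\theta^k\rceil$. Let $K_k\subset J$ be deterministic intervals with $|K_k|\asymp b_{N_k}$.

Consider the dyadic subintervals of $K_k$ of length at least $N_k^{-2/3}$. At level $r$, apply (5) to each $S^j$ with $V=2N_k2^{-r}|K_k|$ and $t=4\sqrt{V(r+\log k)}$. The variation bound holds eventually by (7) and (8), and the probabilities are summable.

Any subinterval of $K_k$ consists of at most two dyadic intervals per level and two end pieces. The end pieces are negligible by Lemma 6. Hence
$$\max_{N_{k-1}<n\le N_k}\ \sup_{I\subset K_k}n|M_n(I)|\le C\sqrt{N_k|K_k|\log\log N_k},\tag{16}$$
where $C$ depends only on $m$. For $j\ge1$, (7) allows $V$ to be an arbitrarily small multiple of $N_k|K_k|$. So $\max_{n\le N_k}|S_n^j(K_k)|$ is of smaller order than the right side of (16).

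Covering $[y-3\sigma b_{N_k},y+3\sigma b_{N_k}]$ by finitely many such intervals gives
$$\limsup_n\ \sup\{|\eta_n(t)-\eta_n(t')|:\ t,t'\in[-2,2],\ |t-t'|\le\zeta\}\le C\sqrt\zeta.\tag{17}$$

**A joint LIL.** Fix $t$ with $0<|t|\le1$ and a unit vector $(\alpha_1,\alpha_2)$. We claim that
$$\limsup_n\big(\alpha_1\xi_n+\alpha_2|t|^{-1/2}\eta_n(t)\big)=1\quad\text{a.s.}\tag{18}$$
Let $I_k$ be the interval between $y$ and $y-t\sigma b_{N_k}$. Fix a large integer $\nu$, and restrict $k$ to one residue class modulo $\nu$. Ignoring finitely many initial terms, define a martingale $\Gamma$ with increments
$$\Gamma_i-\Gamma_{i-1}=\operatorname{sgn}(t)\,|I_k|^{-1/2}\big(1_{\{U_i\in I_k\}}-p_{i,1}(I_k)\big),\qquad N_{k-\nu}<i\le N_k.$$
These increments are $O(i^{1/4})$. By (7) and (8), $\langle\Gamma\rangle_n\sim n$.

For each $K>0$, the conditional covariance of the $i$th increment with $D_i$ is bounded in absolute value by
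$$KB_{i,1}|I_k|^{1/2}+\big(B_{i,1}\,\mathbb E[D_i^21_{\{|D_i|>K\}}\mid\mathcal F_{i-1}]\big)^{1/2}.$$
Apply the ergodic theorem and let $K\to\infty$. This shows that the predictable covariation of $\Gamma$ and $\sum D_i$ is $o(n)$. Therefore the martingale
$$\Sigma_n=\alpha_1\sigma^{-1}\sum_{i=1}^nD_i+\alpha_2\Gamma_n$$
satisfies $\langle\Sigma\rangle_n\sim n$. For $\max(1/2,2/q)<\gamma<1$, its increments $x_i$ satisfy
$$\sum_i i^{-\gamma}\,\mathbb E\big[x_i^21_{\{x_i^2>i^\gamma/2\}}\big]<\infty.$$
Under these two conditions, Strassen's invariance principle [19, Theorem 4.4] gives $\Sigma_n=\mathbb W(n)+o(nb_n)$ on a suitable probability space, with $\mathbb W$ a Brownian motion. So $\limsup\Sigma_n/(nb_n)=1$, both along all integers and along our geometric subsequence $N_k$. The same holds for $\pm\Gamma$.

For $N_{k-1}<n\le N_k$ we have
$$\Gamma_n=\Gamma_{N_{k-\nu}}+\operatorname{sgn}(t)\,|I_k|^{-1/2}\big(S_n^0(I_k)-S^0_{N_{k-\nu}}(I_k)\big).$$
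Bound the two terms at time $N_{k-\nu}$ by the LIL for $\Gamma$ and by (16). Then use (17) and the negligibility of $S^j$ for $j\ge1$. This gives
$$\Gamma_n/(nb_n)=|t|^{-1/2}\eta_n(t)+O\big(\sqrt{\theta-1}+\theta^{-\nu/2}\big)+o(1),$$
with a constant independent of $\theta$ and $\nu$. Apply this to every residue class, let $\nu\to\infty$, and then let $\theta\downarrow1$. This proves (18).

**Conclusion.** Apply (18) to a countable dense set of directions. It follows that the limit points of $(\xi_n,|t|^{-1/2}\eta_n(t))$ lie in the unit disc and include the whole unit circle. This holds simultaneously for all rational $t$ with $0<|t|\le1$, and for $t=3^{-1/2}$. With (17), we obtain
$$\limsup\pm\eta_n(\xi_n+o(1))=\max_{0\le t\le1}\sqrt{t(1-t^2)}=2^{1/2}3^{-3/4}.$$
Substituting into (15) proves the theorem. ∎

## 6. Proof of Theorem 5

Write $Y_n=Y_{n,p}$ and $l_n=2\log\log n$, and set $c_k=0$ for $k<0$. The multilinear form $Y_n$ has coefficients
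$$a_n(j_1,\dots,j_p)=\sum_{i=1}^n\prod_{r=1}^pc_{i-j_r}.$$
The step functions $n^{p/2}d_n^{-1}a_n(\lceil nx\rceil)$ converge in $L^2(\mathbb R^p)$ to
$$\mathsf k(x)=\int_0^1\prod_{r=1}^p(t-x_r)_+^{-\beta}dt.$$
This is classical [21]. Indeed, by Karamata's theorem both the norms and the integrals over boxes converge. Deleting the diagonal cells does not change the limit.

For a homogeneous multilinear form $S$ of degree $p$ in the innovations, let $S^G$ be the same form in standard Gaussian variables. The *influence* of an index is the sum of the squared coefficients involving that index. We use three known facts.

1. Hypercontractivity gives $\mathbb P(|S^G|>t\|S^G\|_2)\le C\exp(-ct^{2/p})$. The same holds for multiple Wiener–Itô integrals $I_p$.
2. The large deviation principle for Wiener chaos [14] gives $\log\mathbb P(I_p(\mathsf k)/p!>t)\sim-\frac12(t/\kappa_p)^{2/p}$.
3. If $\|S\|_2\le C$ and all influences are at most $\iota$, then $|\mathbb E\varphi(S)-\mathbb E\varphi(S^G)|\le C'\|\varphi'''\|\sqrt\iota$ for bounded smooth $\varphi$. This is the invariance principle of Rotar', in the form given in [18]. It needs only three moments and extends to infinite forms by $L^2$ approximation. In particular,
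$$\mathbb P(S^G>t+1)-C\sqrt\iota\le\mathbb P(S>t)\le\mathbb P(S^G>t-1)+C\sqrt\iota.$$

Let $r(l)=\operatorname{Cov}(X_0,X_l)$. The influence of $j$ in $Y_n/d_n$ is at most
$$d_n^{-2}\sum_{i,i'=1}^n|c_{i-j}c_{i'-j}|\,|r(i-i')|^{p-1}\le Cd_n^{-2}\sum_{|l|<n}|r(l)|^{p-1}\preceq n^{-2(1-\beta)}.$$
So the error in fact 3 is polynomially small. Realise $Y_n^G/d_n$ as a multiple integral converging in $L^2$ to $I_p(\mathsf k)/p!$. The three facts then give, for fixed $x>0$,
$$\mathbb P\big(Y_n>x\kappa_pd_nl_n^{p/2}\big)=(\log n)^{-x^{2/p}+o(1)}.\tag{19}$$

**Upper bound.** We first show that, for some constant $K$,
$$\mathbb P\Big(\max_{n\le N}|Y_n|>Kd_Nl_N^{p/2}\Big)=O((\log N)^{-2}).\tag{20}$$
We may assume that $N$ is a power of $2$. Fix $0<2\zeta<H-1/2$. By stationarity and Potter's bounds, the increment of $Y$ over each of the $2^j$ dyadic blocks of level $j$ has standard deviation at most $Cd_N2^{-j(1/2+2\zeta)}$. Give these increments the threshold $K'd_Nl_N^{p/2}2^{-j\zeta}$.

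For the levels with $2^{2j\zeta}\le(\log N)^3$, the blocks have length $N^{1-o(1)}$. Facts 1 and 3 bound the total exceedance probability at these levels by
$$C\sum_j2^j\big(\exp(-cK'^{2/p}l_N2^{j/p})+N^{-c}\big)=O((\log N)^{-2}),$$
provided $K'$ is large. For the remaining levels, Chebyshev's inequality gives $C\sum_j2^{-2j\zeta}=O((\log N)^{-3})$. Summing the thresholds proves (20).

Now use (19) with $x>1$ along $N_k=\lceil\theta^k\rceil$, and use (20) for the increments between $N_k$ and $N_{k+1}$. By Borel–Cantelli, the limsup is at most $x\kappa_p+K(\theta-1)^H$. Let $x\downarrow1$ and $\theta\downarrow1$.

**Lower bound.** Put $n_k=k^{2k}$. Let $Y_k'$ be the part of $Y_{n_k}$ in which every index satisfies $(k-1)n_{k-1}<|j|\le kn_k$. The variables $Y_k'$ are independent. Convergence of the kernels gives $\|Y_{n_k}-Y_k'\|_2=o(d_{n_k})$.

Deleting terms does not increase influences. So facts 1 and 3, with Borel–Cantelli, give $Y_{n_k}-Y_k'=o(d_{n_k}l_{n_k}^{p/2})$ a.s. Also, (19) holds for $Y_k'$ by the same proof. For $x<1$ these probabilities have a divergent sum, and the second Borel–Cantelli lemma completes the proof. ∎

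Taking $p=1$ and innovations $\pm\varepsilon_i$ recovers $\limsup|\bar X_n|/(s_n\sqrt{2\log\log n})=1$. In particular, $\bar X_n\preceq s_n$.

## 7. Proof of Theorem 4

Theorem 1 handles compact subintervals of $(0,1)$, so the main task is to control the tails. Let $\mathcal F_i$ be generated by the innovations up to time $i$.

### 7.1 Density estimates

Bobkov [3] proved that a sum of $p+1$ independent variables with densities of bounded variation has an absolutely continuous density and a score in $L^p$. The score is the logarithmic derivative of the density, evaluated at the variable.

Fix $m$ so that at least $22$ of $c_0,\dots,c_{m-1}$ are nonzero. Write $X_i=Z_i+W_i$, where $Z_i=\sum_{k<m}c_k\varepsilon_{i-k}$ has distribution function $G$ and density $g$.

Split $Z_0$ into four independent groups. The first three have scores $\mathsf s_1,\mathsf s_2,\mathsf s_3\in L^6$ and total sum $Z'$. The fourth has a bounded density $g_4$. For $1\le j\le3$,
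$$g^{(j)}(x)=\mathbb E[\mathsf s_1\cdots\mathsf s_j\,g_4(x-Z')].$$
Hölder's inequality gives $|g^{(j)}|\le Cg^{5/6}$. In particular, $g^{1/6}$ is Lipschitz.

It follows that, for $\phi\in\{g,g'\}$ and all $x,x'$,
$$\begin{aligned}|\phi(x')-\phi(x)-\phi'(x)(x'-x)|&\le C|x'-x|^{4/3}\sqrt{g(x)+g(x')},\\ |\phi'(x')-\phi'(x)|&\le C|x'-x|\sqrt{g(x)+g(x')}.\end{aligned}\tag{21}$$
To check this, put $\mu=(g(x)+g(x'))^{1/6}$, which is bounded. If $|x'-x|\le\mu$, then $|\phi''|\le C\mu^5$ between the two points, and Taylor's formula applies. If $|x'-x|>\mu$, bound $|\phi|$ and $|\phi'|$ at the two endpoints by $C\mu^5$.

The density $f=\mathbb Eg(\cdot-W_0)$ has bounded derivatives and tends to $0$ at infinity. For each $\delta\in(0,1)$,
$$|f'|\le C\sqrt f,\qquad|f(x')-f(x)|\le C_\delta|F(x')-F(x)|^{1-\delta}.\tag{22}$$
The first bound follows from Jensen's inequality. For the second, write $f(x')-f(x)=\mathbb E[\mathsf s\,1_{\{x<X_0\le x'\}}]$, where $\mathsf s$ is the score of a sufficiently long partial sum, and apply Hölder's inequality.

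Finally, $f>0$ everywhere, because $W_0$ has full support. Indeed, $c_k\to0$, $\sum c_k=\infty$, and the support of $\varepsilon_0$ contains points of both signs. So long partial sums can approach any target, while the remaining tail has small variance.

### 7.2 A localised reduction principle

Put
$$r_n=\max(n^{1-2\beta},n^{-1/2}),\qquad a=\frac12-\frac{23}{12q}.$$
Then $0<a<1/2$, and $a>\beta-1/2$ when $\beta>3/4$. For every $\beta$, it follows that
$$r_n^{1+a}\le n^{-c}t_n.\tag{23}$$
We have $A_n(F(x))=-\bar W_nf(x)+\rho_n(x)$, where $\bar W_n=n^{-1}\sum_{i=1}^nW_i=\bar X_n+O^*(n^{-1/2})$ and
$$\rho_n(x)=\frac1n\sum_{i=1}^n\big(G(x-W_i)-F(x)+f(x)W_i\big).$$

**Lemma 8.** *Almost surely, $\|\rho_n'\|\preceq r_n$. Moreover, $|\rho_n(I)|\preceq r_nF(I)^a$ uniformly over all intervals $I\subset\mathbb R$, bounded or not.*

*Proof.* Put $\pi(x)=(1+|x|)^{-7/6}$ and $w=\pi^{-1}(\pi/f)^{2a}$. We have $\pi(X_0)^{-1}\in L^{6q/7}$ and $\mathbb E(\pi/f)(X_0)=\int\pi<\infty$. Also
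$$\frac7{6q}+2a+\frac8{3q}=1.$$
Suppose $(D,W')$ is independent of $Z_0$ and $W'$ has the law of $W_0$. Hölder's inequality then gives
$$\mathbb E\Big[D^2\int g(x-W')w(x)\,dx\Big]=\mathbb E[D^2w(Z_0+W')]\le C\|D\|_{3q/4}^2.\tag{24}$$

For $\phi\in\{g,g'\}$, define centred $L^2(w)$-valued variables
$$\Phi_i=\phi(\cdot-W_i)-\mathbb E\phi(\cdot-W_0)+W_i\,\mathbb E\phi'(\cdot-W_0).$$
They are square integrable by (24), and their averages are $\rho_n'$ and $\rho_n''$ respectively. We estimate $P_{-k}\Phi_0$, which vanishes for $k<m$.

Let $W^*$ and $W^{**}$ be obtained from $W_0$ by replacing $\varepsilon_{-k}$ with two independent copies. Let $\widetilde W$ be obtained by replacing all $\varepsilon_{-l}$, $l>k$, with independent copies. Then
$$P_{-k}\Phi_0=\mathbb E\big[\phi(\cdot-W_0)-\phi(\cdot-W^*)+(W_0-W^*)\,\mathbb E\phi'(\cdot-W_0)\ \big|\ \mathcal F_{-k}\big].$$
Expand the first two terms to first order about $\cdot-W^{**}$, with remainders $T_1$ and $T_2$. This gives
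$$P_{-k}\Phi_0=\mathbb E[T_1-T_2\mid\mathcal F_{-k}]-c_k\varepsilon_{-k}\,\mathbb E\big[\phi'(\cdot-W_0)-\phi'(\cdot-\widetilde W)\ \big|\ \mathcal F_{-k-1}\big].$$
By (21), (24) and the Marcinkiewicz–Zygmund inequality,
$$u_k:=\big(\mathbb E\|P_{-k}\Phi_0\|_{L^2(w)}^2\big)^{1/2}\le C|c_k|^{4/3}+C|c_k|\Big(\sum_{l>k}c_l^2\Big)^{1/2}\le k^{-\min(2\beta-1/2,\,1)+o(1)}.$$
By orthogonality of the projections,
$$\mathbb E\Big\|\sum_{i=1}^n\Phi_i\Big\|^2_{L^2(w)}\le\sum_{l\le n}\Big(\sum_{i=1}^nu_{i-l}\Big)^2\preceq(nr_n)^2.$$
By (4), both $\rho_n'$ and $\rho_n''$ have $L^2(w)$ norm $O^*(r_n)$. Since $w$ is bounded below, Sobolev's inequality gives the first claim. The second follows from Cauchy–Schwarz, because
$$\int_Iw^{-1}=\int_I\pi^{1-2a}f^{2a}\le CF(I)^{2a}.\qquad∎$$

By (22) and Lemma 8, Lemma 6 applies with $J'=[0,1]$. Hence, uniformly in $x\in\mathbb R$,
$$\Delta_n(F(x))=-\bar X_nf(x)+O^*(r_n).\tag{25}$$

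### 7.3 Inversion on the whole interval

For $y\in(0,1)$, put $v=V_n(y)$, $x=Q(v)$ and $x'=Q(y)$. There are no ties, so (12) holds. With (25), it gives
$$F(x')-F(x)=-\bar X_nf(x)+O^*(r_n).\tag{26}$$
Let $\lambda=r_n/s_n$. This quantity is polynomially small, and $s_n\preceq\lambda$. We treat the increments of the two parts of $A_n$ in turn.

**The linear part.** Suppose $f(x)\ge\sqrt\lambda$. Then (26) is $O^*(s_nf(x))$, and $f\ge f(x)/2$ within distance $c\sqrt\lambda$ of $x$. Hence $|x'-x|\preceq s_n$. Taylor expansion of (26) gives
$$x'-x=-\bar X_n+O^*(s_n\sqrt\lambda).\tag{27}$$
Therefore
$$-\bar W_n(f(x')-f(x))=\bar X_n^2f'(x')+o(s_n^2).\tag{28}$$
If instead $f(x)<\sqrt\lambda$, then (22) and (26) give $|f(x')-f(x)|\preceq s_n\sqrt\lambda$ and $|f'(x')|\preceq\lambda^{1/4}$. So (28) holds in this case too.

**The part $\rho_n$.** By Lemma 8 and (26), we have the following bounds.

* If $\beta\le3/4$, then $|\rho_n(x')-\rho_n(x)|\preceq r_ns_n^a$.
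* If $\beta>3/4$ and $f(x)\ge\lambda$, then $\lambda\ge n^cs_n$, so the argument above again gives $|x'-x|\preceq s_n$. The increment is $O^*(n^{-1/2}s_n)$.
* If $\beta>3/4$ and $f(x)<\lambda$, then (26) is $O^*(r_n)$. The increment is $O^*(r_n^{1+a})$.

Each bound is $o(t_n)$, the last by (23). Consequently, uniformly on $(0,1)$,
$$R_n(y)=\bar X_n^2f'(Q(y))+M_n(y)-M_n(v)+o(t_n).$$
These estimates also show that the interval $I$ between $v$ and $y$ satisfies
$$\Lambda_n(I)=|I|+A_n(I)\le f(Q(y))|\bar X_n|+o(s_n).$$
Lemma 6 and (22) now give, uniformly on $(0,1)$,
$$|R_n(y)-\vartheta\bar X_n^2f'(Q(y))|\le\big(C\sqrt{f(Q(y))}+o(1)\big)\mathcal E_n.\tag{29}$$

### 7.4 Proof of (3)

Fix a compact interval $J\subset(0,1)$, and apply (2) with $b=-\vartheta(f'/f^2)\circ Q$. By (25), $\Delta_n=-\bar X_nf\circ Q+o(s_n)$. So $h_n=O(z_n)$, and the error in (2) is $o(\mathcal E_n)$.

By Lemma 8, $A_n'=-\bar X_n(f\circ Q)'+o(s_n)$ on $J$. As in (14), the contribution of $M_n$ to $\Delta_n\dot\Delta_n$ is $o(\mathcal E_n)$. Hence, on $J$,
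$$\Delta_n\dot\Delta_n=\bar X_n^2f'\circ Q+o(\mathcal E_n),\qquad b\Delta_n^2=-\vartheta\bar X_n^2f'\circ Q+o(\mathcal E_n).$$
If $h_n\ge s_n/\log n$, then $2\log(1/h_n)\sim(2\beta-1)\log n$. Otherwise $\bar X_n=o(s_n)$, and the square-root terms in (2) and (3) are both $o(\mathcal E_n)$.

This proves (3) with the two suprema restricted to $J$ and $Q(J)$. Now let $J\uparrow(0,1)$. By (22) and (29), the suprema over the omitted sets are at most an arbitrarily small multiple of $\mathcal E_n$. This proves (3).

### 7.5 The general quantile process

It suffices to show that, uniformly on $[t_n,1-t_n]$,
$$R_n^*(y)-R_n(y)=-\tfrac12\bar X_n^2f'(Q(y))+o(t_n).\tag{30}$$
The left side equals $f(x')(x-x')-(F(x)-F(x'))$. If $f(x)\ge\sqrt\lambda$, then (30) follows from (27) and Taylor's formula.

Otherwise $f(Q(y))\preceq\sqrt\lambda$, and the right side of (30) is $o(t_n)$. The Csörgő–Révész condition says that $|(\log f\circ Q)'(u)|\le\gamma/(u(1-u))$ for some $\gamma>0$. Thus $f(Q(y))\ge c(y(1-y))^\gamma$. The two tails are treated in the same way, so we may assume $t_n\le y\le n^{-c}$.

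By (23), $r_n\le n^{-c}t_n^{1-a}$. For $u\in[y/2,2y]$, (22) and Lemma 8 give
$$|A_n(u)|\preceq s_ny+r_ny^a\le n^{-c}y.$$
Lemma 6 then gives $|M_n(u)|\preceq\sqrt{y/n}\le r_ny^a$. Hence $v\in[y/2,2y]$ and $|v-y|\preceq s_ny+r_ny^a$.

On $[y/2,2y]$, the Csörgő–Révész condition gives $f(Q(y))|Q''(u)|\le C/y$. Therefore
$$|R_n^*(y)-R_n(y)|\le C\frac{(v-y)^2}y\preceq s_n^2y+r_n^2t_n^{2a-1}\le n^{-c}t_n.$$
This proves (30) and completes the proof of Theorem 4. ∎
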